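\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\md}{\mathrm{mod}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
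\numberwithin{equation}{section}

\begin{document}

\title[On the rank of the Kodaira-Spencer map]{On the rank of the Kodaira-Spencer map of abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{abelian scheme, Kodaira-Spencer map, monodromy, Ax-Schanuel theorem, jets}
\subjclass{11G, 14D, 14K}

\begin{abstract}
Let $A/S$ be a complex abelian scheme of relative dimension $g$ with $d$ moduli, and let $r''$ be the largest rank of its Kodaira-Spencer map along a single vector field. Contrary to a theorem stated by Y.~Andr\'e, $r''$ may increase when $S$ is replaced by the smallest weakly special subvariety of $\sA_g$ containing its image. We prove a substitute which holds for every abelian scheme and for derivatives of every order. When the monodromy is Zariski-dense in $Sp_{2g}$, it gives $r''\geq \min(d,g)$, and every value between $\min(d,g)$ and $g$ occurs. In that case, {\it along a general vector field, one of the first $\lceil g/d\rceil$ derivatives of a non-zero abelian integral of the first kind fails to be of the first kind}, and this number is optimal.
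\end{abstract}
\maketitle

\begin{sloppypar}

How many abelian integrals of the first kind can remain of the first kind when they are differentiated with respect to a parameter? We show that this is governed by the number of moduli of the family.

Let $A$ be an abelian scheme of relative dimension $g$ over a smooth connected affine complex variety $S$. We write $\sH=\sH^1_{dR}(A/S)$, $\nabla$ for the Gauss-Manin connection, $\varOmega_A\subset\sH$ for the forms of the first kind, and $\theta_\partial:\varOmega_A\to\sH/\varOmega_A$ for the Kodaira-Spencer map along a vector field $\partial$. The {\it number of moduli} $d$ is the dimension of the image of $S$ in the moduli space. We study the generic ranks
$$r''_n(A/S)=\max_\partial\ \rk\,(\varOmega_A+\nabla_\partial\varOmega_A+\dots+\nabla_\partial^n\varOmega_A)/\varOmega_A\qquad(n\geq1).$$
The first one is the invariant $r''=\max_\partial\rk\theta_\partial$ introduced by Andr\'e \cite{A2}.

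\medskip
It is asserted in \cite[3.1.1]{A2} that $r''$ does not change in passing to the ``modular case'', that is, to the universal abelian scheme $\sX$ over the smallest weakly special subvariety $S^\md$ containing the image of $S$. It would follow that $r''=g$ whenever the monodromy is Zariski-dense in $Sp_{2g}$ \cite[4.2.2, 4.3.1]{A2}. These assertions are not correct. For the pencil $y^2=(x-t)f(x)$, with $f$ very general of degree $2g\geq4$, the monodromy is Zariski-dense, but $r''=1$ and
$$\frac{d}{dt}\oint (x-t)\frac{dx}{y}=-\frac12\oint\frac{dx}{y}.$$
A counterexample of genus two was pointed out by A.~Jafari \cite[\S 22.4]{J}. Earlier, V.~Gonz\'alez-Alonso and S.~Torelli \cite{GT} had obtained pencils of curves with Kodaira-Spencer map of any rank, by moving branch points.

The closest positive results known to us are those of Andr\'e, Corvaja, Zannier and Gao on the Betti map \cite{ACZ}, \cite{G}. If the monodromy is Zariski-dense in $Sp_{2g}$ and $d\geq g$, they provide a form $\omega$ such that $\partial\mapsto\theta_\partial\omega$ is surjective. This does not give $r''=g$: the space of quadratic forms spanned by $x_1x_1,x_1x_2,\dots,x_1x_g$ has that property, and all its elements have rank at most $2$.

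\medskip
We prove that {\it for every non-isotrivial abelian scheme and every $n$,
$$r''_n(A/S)\ \geq\ \min\bigl(n\delta,\ r''_n(\sX/S^\md)\bigr),$$
where $\delta$ is the least number of moduli carried by a $\Q$-simple factor of the monodromy group}. One has $\delta=d$ if that group is $\Q$-simple. Moreover, {\it all the $r''_n$ take their modular values as soon as $\delta$ is at least the rank of each simple factor of the complex monodromy group} (\ref{main}).

\medskip
Assume now that the monodromy is Zariski-dense in $Sp_{2g}$. Then {\it $r''_n\geq\min(nd,g)$; in particular $r''=g$ if $d\geq g$} (\ref{symp}). {\it This is optimal for all $g,d,n$, and the possible values of $r''$ are exactly the integers between $\min(d,g)$ and $g$} (\ref{sharp}). We deduce the statement on abelian integrals given in the abstract (\ref{int}).

For $n=1$ more is true: {\it at a general point, the common zeros of the quadratic forms $\theta_\partial$ have codimension exactly $\min(d,g)$} (\ref{symp}). This is a case of a general fact: {\it in a $\Q$-simple Shimura variety, the general conormal space of a Hodge generic subvariety meets every non-zero orbit of the isotropy group properly} (\ref{conormal}).

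\medskip
The transcendence input is the Ax-Schanuel theorem for flat torsors of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The idea of applying Ax-Schanuel to the fibres of a map of non-maximal rank comes from \cite{ACZ} and \cite{G}; see also \cite{K}, where it is used to bound the dimension of period images. Here we apply it on spaces of jets, and exploit the fact that their tangent spaces are modules over $\C[t]/(t^{n+1})$. Section 1 collects the definitions and the classical facts that we need.

\section{Preliminaries}

\subsection{Kodaira-Spencer ranks along jets}\label{jets}

Let $(\sV,\nabla)$ be a vector bundle with integrable connection on a smooth connected complex variety (or complex manifold) $Z$. Let $\sF\subset\sV$ be a subbundle, and let $\theta_\partial:\sF\to\sV/\sF$ be induced by $\nabla_\partial$.

Fix $n\geq1$ and put $R=\C[t]/(t^{n+1})$. The $n$-jets $\gamma:\operatorname{Spec}R\to Z$ form a smooth connected variety $J_nZ$. For a jet $\gamma$ with origin $z$, consider the free $R$-module $Q_\gamma=\gamma^*(\sV/\sF)$ and the $\C$-linear map
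$$\varepsilon_\gamma:\sV_z\to Q_\gamma$$
which extends a vector horizontally along $\gamma$ and then reduces it modulo $\sF$. In the algebraic case, it depends algebraically on $\gamma$. We set
$$K_j(\gamma)=\varepsilon_\gamma^{-1}(t^{j+1}Q_\gamma)\quad(0\leq j\leq n),\qquad I_n(\gamma)=\varepsilon_\gamma(\sV_z)\cap t^nQ_\gamma .$$
The space $K_j(\gamma)$ depends only on the $j$-jet underlying $\gamma$. One has $K_0(\gamma)=\sF_z$, $K_1(\gamma)=\ker\theta_{\gamma'(0)}$, $K_n(\gamma)=\ker\varepsilon_\gamma$ and $I_n(\gamma)\cong K_{n-1}(\gamma)/K_n(\gamma)$. Define
$$r''_n(\sF)=\max_{\gamma}\ \dim\sF_z/K_n(\gamma),\qquad r''_0(\sF)=0 .$$
The maximum is reached outside a proper closed subvariety of $J_nZ$. Hence, for general $\gamma$,
\begin{equation}\label{step}
r''_n(\sF)-r''_{n-1}(\sF)=\dim I_n(\gamma)\leq\rk\sV/\sF .
\end{equation}

\begin{lemma}\label{formal}
\begin{enumerate}
\item $r''_n$ is additive in direct sums. It does not increase under pull-back, and it is unchanged under pull-back by a map which is submersive at some point.
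\item Let $\gamma$ be the $n$-jet of the integral curve of $\partial$ through $z$. If $\omega,\nabla_\partial\omega,\dots,\nabla^n_\partial\omega$ are sections of $\sF$, then $\omega(z)\in K_n(\gamma)$.
\item For $\varOmega_A\subset\sH$, one has $r''_n(\varOmega_A)=r''_n(A/S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formation of $K_n(\gamma)$ commutes with direct sums and pull-backs, and a submersion induces a submersion on jets.

(2) Modulo $t^{n+1}$, the horizontal extension of $\omega(z)$ is $\sum_{j\leq n}\frac{(-t)^j}{j!}\gamma^*(\nabla_\partial^j\omega)$.

(3) Let $\psi$ be the horizontal symplectic form given by a polarization; $\varOmega_A$ is lagrangian. For $\gamma$ as in (2), Taylor's formula shows that $K_n(\gamma)$ is the $\psi$-orthogonal of the span of the vectors $(\nabla_\partial^j\omega)(z)$, where $\omega\in\Gamma\varOmega_A$ and $j\leq n$. This span thus has dimension $g+\dim\varOmega_{A,z}/K_n(\gamma)$. Since $S$ is affine, a finite jet of a vector field can be prescribed at will, so every $\gamma$ with $\gamma'(0)\neq0$ comes from some $\partial$.
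\end{proof}

\subsection{Monodromy and moduli}\label{mono}

The ranks $r''_n(A/S)$ are not affected by isogenies or by finite \'etale base change. We may thus assume that $A$ is principally polarized, that it has a level structure, and that the Zariski closure $G$ of the monodromy group acting on $\Lambda=H^1(A_s,\Q)$ is connected.

We use the following facts, which also hold for subvarieties of any connected Shimura variety. The $\Q$-group $G$ is semisimple \cite[4.2]{D1}, and it is normal in the generic Mumford-Tate group \cite[Th.~1]{A1}. The period map takes its values in a single orbit $X$ of $G(\R)^+$. This orbit is a hermitian symmetric domain, and its image in the moduli space is $S^\md$ (\cite[\S3]{Mo}, see also \cite[\S2.5]{A2}). In particular, the period map is constant if $G$ is trivial.

Let $\prod G_i$ be the decomposition into $\Q$-simple factors of the simply connected covering of $G$, and let $X=\prod X_i$ accordingly. Choose neat congruence subgroups $\Gamma_i\subset G_i(\Q)$. Their product maps injectively onto an arithmetic subgroup of $G$. After a further finite \'etale base change, the period map therefore defines morphisms
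$$S\to\Gamma_i\backslash X_i$$
to connected Shimura varieties; they are algebraic by Borel's theorem. The image of the $i$-th morphism has Zariski-dense monodromy in $G_i$. We denote its dimension by $d_i\geq1$, and we set
$$\delta=\min_i d_i .$$
If there is only one factor, then $\delta=d$.

\subsection{Blocks}\label{blocks}

We recall Satake's classification (\cite{S}, \cite[1.3]{D2}). On an isotypic component of the $G_\C$-module $\Lambda_\C$, there are two possibilities for the Hodge filtration. Either it is constant on $X$, or the component is a sum of irreducible modules $V\otimes U$ with Hodge subspace $F\otimes U$. Here $V$ is a representation of one simple factor $H$ of some $G_{i,\C}$, and $U$ is a representation of the remaining simple factors. The subspace $F\subset V$ depends only on the point of $X_i$.

We call $(V,F)$ a {\it block}, we count it $\dim U$ times for each such summand, and we put $d_V=d_i$. Over $X$, the pair $(\sH,\varOmega)$ is thus the direct sum of a constant pair and of the blocks.

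Let $\ft\subset\Hom(F,V/F)$ be the image of $\operatorname{Lie}H$. Each block has one of the following types.

\smallskip
(C) $H=Sp(V)$, $F$ is lagrangian of dimension $m$, and $\ft$ consists of the symmetric maps $F\to F^*$.

(A) $H=SL(V)$, $\dim F=p$, $\dim V/F=q$, and $\ft=\Hom(F,V/F)$.

(A$'$) $H=SL(V_0)$, $V=\bigwedge^jV_0$, and $F=L\wedge\bigwedge^{j-1}V_0$ for a line $L\subset V_0$.

(D) $H$ acts through $SO(V)$, $\dim V=2m\geq8$, $F$ is maximal isotropic, and $\ft$ consists of the skew maps $F\to F^*$.

(S) $H=Spin(V_0)$, $\dim V_0=k+2\geq7$, and $V$ is a spin or half-spin representation. The subspace $F$ is attached to an isotropic line $L\subset V_0$, and the $k$-dimensional quadratic space $\ft\cong\Hom(L,L^\perp/L)$ acts by Clifford multiplication. In particular, a non-isotropic element of $\ft$ is an isomorphism $F\to V/F$.

\section{Automorphic vector bundles and Ax-Schanuel}

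In this section $G$ is $\Q$-simple and simply connected, $\fg=\operatorname{Lie}G_\C$, and $M=\Gamma\backslash X$ is an associated connected Shimura variety, with $\Gamma$ neat. We fix a smooth irreducible locally closed subvariety $Z\subset M$, of dimension $d>0$, whose monodromy is Zariski-dense in $G$. It lies in none of the countably many proper special subvarieties, so its very general point is Hodge generic.

The period torsor $\Pi=\Gamma\backslash(X\times G(\C))$ is an algebraic $G_\C$-torsor on $M$ with an algebraic flat connection. Every representation $V$ of $G_\C$ gives an algebraic flat bundle $\sV$ on $M$. Every equivariant subbundle of the trivial bundle with fibre $V$ on the compact dual $X^\vee$ gives an algebraic subbundle of $\sV$ \cite[III]{Mi}. This applies to the subspaces $F$ and $L$ of \S\ref{blocks}.

\subsection{An alternative for algebraic sections}

We use the Ax-Schanuel theorem in the following form (\cite[Th.~A]{BCFN}, see also \cite[\S3.1]{BT}).

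\begin{thm}\label{AS}
Let $P\to W$ be an algebraic torsor under a connected semisimple group $G_\C$ over a smooth connected variety, endowed with a flat connection whose monodromy is Zariski-dense. Let $Y\subset P$ be an irreducible algebraic subvariety, and let $U$ be an irreducible analytic germ contained in $Y$ and in a horizontal leaf. If $\dim Y<\dim U+\dim G_\C$, then the projection of $U$ lies in an irreducible subvariety $W'\subset W$ on whose smooth locus the monodromy is not Zariski-dense.
\end{thm}

\begin{lemma}\label{alt}
Let $\pi:W\to Z$ be a dominant morphism, with $W$ smooth and connected. Let $v$ be an algebraic section of $\pi^*\sV$, and let $dv:T_wW\to\sV_{\pi(w)}$ be its differential in a horizontal frame. Then one of the following holds on a dense open subset of $W$:

\smallskip
{\rm (a)} $\fg\cdot v\subset\im dv$;

{\rm (b)} $\ker dv\subset\ker d\pi$.

\smallskip\noindent
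In particular, if $W$ is a subvariety of the total space of $\sV_{|Z}$, $v$ is the tautological section and {\rm (a)} fails, then $dv$ is generically injective.
\end{lemma}

\begin{proof}
Shrink $W$ so that $\im dv$ and $\im dv+\fg\cdot v$ have constant dimensions $e$ and $e'$. If (a) fails, then $e<e'$.

View $v$ as an equivariant morphism $f:\pi^*\Pi\to V$. It has constant rank $e'$, and its restriction to any horizontal leaf has constant rank $e$. Take $w\in W$ such that $\pi(w)$ is Hodge generic, and take a point of $\pi^*\Pi$ above $w$. Let $Y$ be the component of the fibre of $f$ through this point, and let $U$ be the germ of the intersection of $Y$ with the leaf. Both are smooth, and
$$\dim Y=\dim W+\dim G-e'<\dim W-e+\dim G=\dim U+\dim G .$$

A dominant morphism of smooth connected varieties has an image of finite index on fundamental groups. So the monodromy on $W$ is Zariski-dense, and \ref{AS} provides a subvariety $W'$ through $w$. For the same reason, the closure $Z'$ of $\pi(W')$ has a connected algebraic monodromy group different from $G$. As $Z'$ contains a Hodge generic point, this group is a normal $\Q$-subgroup of $G$. It is therefore trivial, and $Z'$ is a point (\S\ref{mono}).

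The projection of $U$ has tangent space $\ker dv$ at $w$, and we have just seen that $\pi$ contracts it. So (b) holds at $w$. Such points $w$ are Zariski-dense, and (b) is a closed condition because $dv$ has constant rank.

The last assertion follows, since $(\pi,v)$ is then an immersion.
\end{proof}

\subsection{A lower bound for the ranks along jets}

\begin{thm}\label{key}
Let $\sF\subset\sV_{|Z}$ be an algebraic subbundle. Assume that $\dim(\fg\cdot v+\sF_z)/\sF_z\geq c$ for all $z\in Z$ and all non-zero $v\in\sF_z$. Then for every $n\geq1$,
$$r''_n(\sF)\geq\min(nd,\,nc,\,\rk\sF).$$
\end{thm}

\begin{proof}
We may assume that $r''_n(\sF)<\rk\sF$. Then $K_j(\gamma)\neq0$ for all $j\leq n$ and all $\gamma$. By \eqref{step}, it is enough to prove the following for each $n$.

\smallskip
{\it Claim: if $K_n(\gamma)\neq0$ for general $\gamma\in J_nZ$, then $\dim I_n(\gamma)\geq\min(d,c)$ for general $\gamma$.}

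\smallskip
Let $J\subset J_nZ$ be the dense open subset where $K_{n-1}$ and $K_n$ have their generic dimensions. Then
$$W=\{(\gamma,v):\ \gamma\in J,\ v\in K_n(\gamma)\}$$
is the total space of a vector bundle on $J$. We apply \ref{alt} to $\pi(\gamma,v)=\gamma(0)$ and to the section $v$. Fix a point $(\gamma,v)\in W$, with $v\neq0$, at which (a) or (b) holds. Put $z=\gamma(0)$.

Near $z$, choose analytic coordinates $z_1,\dots,z_d$, a horizontal trivialization of $\sV$, and a trivialization of $\sV/\sF$ with fibre $Q$. The projection $\sV\to\sV/\sF$ becomes a holomorphic function $\phi$ with values in $\Hom(V,Q)$. Jets become elements of $R^d$, and $\varepsilon_\gamma(v)=\phi(\gamma(t))v\in Q\otimes R=Q_\gamma$. The derivative of this expression in the direction $(\eta,u)\in R^d\times V$ is $\Phi(\eta)+\varepsilon_\gamma(u)$, where
$$\Phi:R^d\to Q_\gamma,\qquad\Phi(\eta)=\sum_{a=1}^d\eta_a(t)\,\frac{\partial\phi}{\partial z_a}(\gamma(t))\,v .$$
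{\it The map $\Phi$ is $R$-linear.} We have
\begin{equation}\label{tangent}
T_{(\gamma,v)}W=\{(\eta,u):\ \Phi(\eta)+\varepsilon_\gamma(u)=0\}.
\end{equation}
Indeed, the left side is contained in the right side, it projects onto $T_\gamma J=R^d$, and on both sides the kernel of this projection is $K_n(\gamma)$. In these terms, $dv(\eta,u)=u$ and $d\pi(\eta,u)=\eta(0)$.

Since every $\eta$ occurs in \eqref{tangent}, we get $\im\Phi\subset\varepsilon_\gamma(V)$, and so
\begin{equation}\label{socle}
\im\Phi\cap t^nQ_\gamma\subset I_n(\gamma).
\end{equation}

Suppose that (a) holds. For each $u\in\fg\cdot v$ there is an $\eta$ with $\varepsilon_\gamma(u)=-\Phi(\eta)$. Then $t^n\varepsilon_\gamma(u)=-\Phi(t^n\eta)$ lies in $I_n(\gamma)$ by \eqref{socle}. Under the isomorphism $t^nQ_\gamma\cong\sV_z/\sF_z$, this element is the class of $u$. Hence $\dim I_n(\gamma)\geq c$.

Suppose that (b) holds. By \eqref{tangent}, this means that $\ker\Phi\subset tR^d$. Multiplication by $t$ on $\im\Phi\cong R^d/\ker\Phi$ then has a cokernel of dimension $d$, hence also a kernel of dimension $d$. As $Q_\gamma$ is free, this kernel is $\im\Phi\cap t^nQ_\gamma$. Hence $\dim I_n(\gamma)\geq d$ by \eqref{socle}.
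\end{proof}

\subsection{General position of conormal spaces}

Fix $x_0\in X$. Write the Hodge decomposition of $\fg$ at $x_0$ as $\fu\oplus\fk\oplus\bar\fu$, where $\fk$ has type $(0,0)$ and $\fu\oplus\fk$ is the Lie algebra of the stabilizer $P$ of $x_0\in X^\vee$. The Killing form $B$ identifies $T^*_{x_0}X$ with $\fu$, and $T^*M$ with a subbundle of the flat bundle attached to $\fg$. A $P$-orbit $C\subset\fu$ determines a $G_\C$-orbit in $T^*X^\vee$, hence an algebraic family of subvarieties $C_z\subset T_z^*M$. Let $\sN_z\subset T_z^*M$ be the conormal space of $Z$; it has codimension $d$.

\begin{thm}\label{conormal}
Let $C$ be a non-zero orbit. For general $z\in Z$, the intersection $C_z\cap\sN_z$ is empty or of pure codimension $d$ in $C_z$.
\end{thm}

\begin{proof}
Fix $\xi_0\in C$. The alternating form $\beta(a,b)=B(\xi_0,[a,b])=B([\xi_0,a],b)$ on $\fg$ has as kernel the centralizer of $\xi_0$. We first recall the computation of its rank, due to Kostant and Rallis \cite{KR}. Put $\fp=\fu\oplus\bar\fu$. Both $\fk$ and $\fp$ are isotropic for $\beta$, since $[\fk,\fk]$ and $[\fp,\fp]$ lie in $\fk$, which is $B$-orthogonal to $\xi_0$. The pairing between $\fk$ and $\fp$ has rank $\dim[\fk,\xi_0]$, and this equals $\dim C$ because $\fu$ is abelian. Thus
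$$\dim[\fg,\xi_0]=\rk\beta=2\dim C .$$

Consider a component of $\{(z,\xi):z\in Z,\ \xi\in C_z\cap\sN_z\}$ which dominates $Z$, and let $W$ be its smooth locus. Locally on $W$, lift $z$ to $x\in X$ and write $(x,\xi)=h\cdot(x_0,\xi_0)$, with $h$ a holomorphic map to $G(\C)$. Put $\alpha=h^{-1}dh$. Since $\xi$ is conormal to $Z$, the $1$-form $B(\xi_0,\alpha)$ vanishes on $W$. Differentiating and using $d\alpha=-\frac12[\alpha,\alpha]$, we find that $\alpha(T_wW)$ is isotropic for $\beta$. As $d\xi=\operatorname{Ad}(h)[\alpha,\xi_0]$, it follows that
$$\rk d\xi\leq\dim C<\dim[\fg,\xi].$$

So \ref{alt}(a) fails for the tautological section $\xi$. Therefore $d\xi$ is generically injective, and $\dim W\leq\dim C$. For general $z$, the components of $C_z\cap\sN_z$ thus have dimension at most $\dim C-d$. The opposite inequality holds because $\sN_z$ is defined by $d$ equations.
\end{proof}

\section{Comparison with the modular case}

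We return to a non-isotrivial abelian scheme $A/S$, with the notation of \S\S\ref{mono} and \ref{blocks}.

\subsection{Case of a single block}

Let $(V,F)$ be a block, attached to the factor $G_i$. Let $Z$ be a smooth dense open subset of the image of $S$ in $\Gamma_i\backslash X_i$. It has dimension $d_V$, and section 2 applies to it. We denote by $\rho_n(V)$ the value of $r''_n$ for the subbundle defined by $F$ on $Z$, and by $\rho_n^\md(V)$ its value on $X_i$. By \ref{formal}, one has $\rho_n(V)\leq\rho_n^\md(V)\leq\dim F$, and
\begin{equation}\label{sum}
r''_n(A/S)=\sum_V\rho_n(V),\qquad r''_n(\sX/S^\md)=\sum_V\rho^\md_n(V),
\end{equation}
where the blocks are counted with their multiplicities.

\begin{lemma}\label{iso}
For a block of type {\rm (S)} with $3d_V>k$, one has $\rho_1(V)=\dim F$.
\end{lemma}

\begin{proof}
Assume that $\rho_1(V)<\dim F$. Then every tangent vector to $Z$ has isotropic image in $\ft$. Let $\ell$ be a local generator of $L$, and indicate by indices its derivatives in local coordinates on $Z$. We have $(\ell,\ell)=(\ell,\ell_a)=(\ell_a,\ell_b)=0$. After shrinking $Z$, the vectors $\ell$ and $\ell_a$ therefore span an isotropic algebraic subbundle $E\subset\sV_0$.

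Differentiating again gives $(\ell,\ell_{ab})=0$. It also shows that $(\ell_{ab},\ell_c)$ is skew in $b,c$. Being symmetric in $a,b$, this expression vanishes. Hence the derivatives of sections of $E$ lie in $E^\perp$.

For a non-zero isotropic vector $v\in V_0$, the space $\fg\cdot v=v^\perp$ has dimension $k+1$. Apply \ref{alt} to the total space of $L$. There $\im dv=E$ has dimension at most $(k+2)/2$, so (a) fails, and $\rk E=d_V+1$. Apply \ref{alt} next to the total space of $E$, which has dimension $2d_V+1$. There $\im dv\subset E^\perp$, which has rank $k+1-d_V$, so (a) fails again. We obtain $2d_V+1\leq k+1-d_V$, that is, $3d_V\leq k$.
\end{proof}

\begin{prop}\label{block}
For every block and every $n\geq1$, one has $\rho_n(V)\geq\min(nd_V,\rho_n^\md(V))$. If $d_V\geq\rk H$, then $\rho_n(V)=\rho_n^\md(V)$.
\end{prop}

\begin{proof}
In this proof we write $d$ for $d_V$ and omit $V$ from the notation. In \ref{key}, one may take for $c$ any lower bound of $\dim\ft v$ for $0\neq v\in F$.

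\smallskip
(C) Here $c=m=\rk H$, and $\rho_n\geq\min(nd,m)$.

\smallskip
(A) Here $c=q\leq\rk H$, and $\rho_n\geq\min(nd,nq,p)$. On the other hand, $\rho_n^\md\leq\min(nq,p)$ by \eqref{step}.

\smallskip
(A$'$) Let $\ell(t)$ generate $L$ along a jet $\gamma$. Then $K_n(\gamma)$ consists of the $v\in\bigwedge^jV_0$ such that $v\wedge\ell^{(a)}(0)=0$ for $0\leq a\leq n$. Its dimension is a non-increasing function of the dimension of the span of the $\ell^{(a)}(0)$. The annihilator of this span is the space $K_n(\gamma)$ attached to the hyperplane bundle $L^\perp\subset\sV_0^*$. We apply \ref{key} to this bundle, with $c=1$. It shows that for general $\gamma\in J_nZ$, the span has the largest possible dimension $\min(n+1,\dim V_0)$. So $\rho_n=\rho_n^\md$, whatever $d$ is.

\smallskip
(D) Here $c=m-1$ and $\rk H=m$. For $n\geq2$ we have $nc\geq m$, so $\rho_n\geq\min(nd,m)$. For $n=1$ we get $\rho_1\geq\min(d,m-1)$. Both $\rho_1$ and $\rho_1^\md$ are ranks of skew maps, hence even. Thus $\rho_1^\md\leq2\lfloor m/2\rfloor$ and $\rho_1\geq\min(2\lceil d/2\rceil,2\lfloor m/2\rfloor)$.

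\smallskip
(S) If $3d>k$, then $\rho_n\geq\rho_1=\dim F$ by \ref{iso}. This covers the case $d\geq\rk H=\lfloor k/2\rfloor+1$. Suppose that $3d\leq k$. The annihilator in $\ft$ of a non-zero $v\in F$ is a totally isotropic subspace, so we may take $c=\lceil k/2\rceil\geq d$. Then $\rho_n\geq\min(nd,\dim F)$.
\end{proof}

\subsection{Case of an arbitrary abelian scheme}

\begin{thm}\label{main}
For every non-isotrivial abelian scheme $A/S$ and every $n\geq1$,
$$r''_n(A/S)\ \geq\ \sum_V\min\bigl(nd_V,\rho_n^\md(V)\bigr)\ \geq\ \min\bigl(n\delta,\ r''_n(\sX/S^\md)\bigr).$$
If each $d_i$ is at least the rank of the simple factors of $G_{i,\C}$, then $r''_n(A/S)=r''_n(\sX/S^\md)$ for all $n$.
\end{thm}

\begin{proof}
The first inequality and the last assertion follow from \eqref{sum} and \ref{block}. For the second inequality, either one term of the sum equals $nd_V\geq n\delta$, or the sum equals $r''_n(\sX/S^\md)$.
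\end{proof}

\begin{rems}
$i)$ The proof of \ref{block} gives better thresholds for $r''$ itself. One has $\rho_1(V)=\rho_1^\md(V)$ as soon as $d_V$ reaches the following value.
$$\begin{array}{c|c|c|c|c}
\text{(C)}&\text{(A)}&\text{(A$'$)}&\text{(D)}&\text{(S)}\\ \hline
m&\min(p,q)&1&2\lfloor m/2\rfloor-1&\lfloor k/3\rfloor+1
\end{array}$$
In types (C) and (A), the bound of \ref{block} is attained for all values of the parameters (\ref{sharp}). In type (A$'$) the ranks are always the modular ones. We do not know whether our bounds are attained for all values of the parameters in types (D) and (S).

\smallskip
$ii)$ In \cite{A2}, the invariance of $r''$ is derived from the assertion that the lifted tangent bundle of $Z$ is Zariski-dense in $T_{X^\vee}$ \cite[2.5.2]{A2}. The proof identifies the composite $T_{\Pi_Z}\to\Pi_Z\times_ZT_Z\to T_{X^\vee}$ with the tangent map of $\Pi_Z\to X^\vee$. These maps differ: the first kills the vertical vectors, while the second is already surjective on them. The comparison of the other two ranks $r$ and $r'$ in \cite[\S3]{A2} does not use this step.
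\end{rems}

\section{The case of symplectic monodromy}

\subsection{The Kodaira-Spencer quadrics}

For $\partial\in T_sS$, the symmetric map $\theta_\partial$ amounts to the quadratic form $q_\partial(\omega)=\psi(\theta_\partial\omega,\omega)$ on $\varOmega_{A,s}$.

\begin{thm}\label{symp}
Assume that $A/S$ has $d$ moduli and that its monodromy is Zariski-dense in $Sp_{2g}$.
\begin{enumerate}
\item For every $n\geq1$, one has $r''_n(A/S)\geq\min(nd,g)$.
\item For general $s\in S$, the common zero set of the $q_\partial$ has codimension $\min(d,g)$ in $\varOmega_{A,s}$. Thus a basis of the space of these forms is a regular sequence if $d\leq g$, and they have no common non-trivial zero if $d\geq g$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is \ref{key} with $c=g$, applied to a smooth dense open subset $Z$ of the image of $S$ in the moduli space.

(2) The cotangent space of the moduli space is $S^2\varOmega_{A,s}$. Up to a non-zero constant, the value of $\omega^2$ on the image of $\partial$ is $q_\partial(\omega)$. The non-zero squares form an orbit $C$ of dimension $g$. By \ref{conormal}, the set of non-trivial common zeros is empty or has dimension $g-d$. If $d\geq g$, it is empty, being stable under homotheties. If $d<g$, it is not empty, being defined by $d$ homogeneous equations.
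\end{proof}

\begin{rem}
For a lagrangian fibration, the $q_\partial$ are the partial derivatives of the cubic form of Donagi and Markman \cite{DM}. If the fibration has $g$ moduli and Zariski-dense monodromy in $Sp_{2g}$, then (2) says that this cubic is smooth at a general point of the base.
\end{rem}

\subsection{Optimality}

As in \cite{GT}, we move some of the branch points of a cyclic covering of the line. The construction also covers blocks of type (A).

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $1\leq d\leq e\leq g$. There is an abelian scheme with $d$ moduli and Zariski-dense monodromy in $Sp_{2g}$ such that $r''=e$. For $e=d$, it satisfies $r''_n=\min(nd,g)$ for all $n$.
\item Let $p,q\geq1$ and $1\leq d\leq p$. There is an abelian scheme having a block $V$ of type {\rm (A)} with these invariants $p,q$, such that $d_V=d$ and $\rho_n(V)=\min(nd,nq,p)$ for all $n$.
\end{enumerate}
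\end{thm}

For $d>g$, respectively $d>p$, the lower bounds of \ref{symp} and \ref{block} are equalities for every family.

\begin{proof}
In case (1), put $p=q=g$, $N=2$ and $\mu=\frac12$. In case (2), choose a prime $N>p+q+1$ and $\mu\in\frac1N\Z$ with $p<(p+q+1)\mu<p+1$. Consider the smooth projective curves and the differential forms
$$y^N=\prod_{i=1}^{p+q+1}(x-a_i),\qquad\omega_f=f(x)\prod_i(x-a_i)^{-\mu}\,dx,$$
where the $a_i$ are distinct. The eigenspace $V\subset H^1$ of the covering group which corresponds to these forms has dimension $p+q$. Its Hodge subspace $F$ consists of the $\omega_f$ with $f$ a polynomial of degree $<p$. When all the $a_i$ vary, the connected algebraic monodromy group acts on $V$ with image $Sp(V)$ in case (1) \cite{AC}, and with image $SL(V)$ in case (2) \cite[Th.~5.1.1]{R}.

Put $\partial_i=\partial/\partial a_i$. For fixed $f$, the class $\nabla_{\partial_i}\omega_f$ is represented by $\mu\,\omega_{f/(x-a_i)}$, which lies in $F$ if $f(a_i)=0$. Hence
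$$\theta_{\partial_i}(\omega_f)=f(a_i)\,w_i$$
for some section $w_i$ of $V/F$. The $w_i$ are not all identically zero, because $V$ is irreducible. By symmetry, none of them is. Choose a point $a$ which is Hodge generic for the family and at which no $w_i$ vanishes. In case (2), set $e=d$. Since $e\leq p$, the linear forms $f(a_1),\dots,f(a_e)$ on $F$ are independent. So $\theta_{\partial_1},\dots,\theta_{\partial_e}$ are linearly independent at $a$.

Take an affine subspace of dimension $d$ through $a$, along which only $a_1,\dots,a_e$ vary, and which contains the direction $\partial_1+\dots+\partial_e$. Let $S$ be its open subset where the $a_i$ are distinct, and let $A/S$ be the jacobian.

Since $a$ is Hodge generic, the connected algebraic monodromy group of $A/S$ is normal in that of the whole family (\S\ref{mono}). It acts non-trivially on $V$, because $F$ is not constant along $S$. Its image is therefore still $Sp(V)$, respectively $SL(V)$, and $(V,F)$ is a block of the required type. The map $\partial\mapsto\theta_\partial$ of this block is injective on $T_aS$, so $d_V=d$.

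In case (1), $\theta_{\partial_i}$ is symmetric. So $q_{\partial_i}$ is a multiple of $f(a_i)^2$, and this multiple is non-zero at $a$. Hence every $q_\partial$ has rank at most $e$, and $q_{\partial_1+\dots+\partial_e}$ has rank $e$ at $a$. Thus $r''=e$.

Finally, let $e=d$ and $nd<p$. Take
\begin{equation}\label{forms}
f=f_0\prod_{i\leq d}(x-a_i)^n,\qquad f_0\in\C[x],\quad\deg f_0<p-nd .
\end{equation}
All derivatives of $\omega_f$ of order at most $n$ along $S$ lie in $F$. By \ref{formal}(2), $\rho_n(V)\leq nd$. This inequality is trivial when $nd\geq p$, and \eqref{step} gives $\rho_n(V)\leq\min(nq,p)$. So $\rho_n(V)\leq\min(nd,nq,p)$, and \ref{key} with $c=q$ gives the opposite inequality.
\end{proof}

\subsection{Successive derivatives of abelian integrals of the first kind}

As in \cite[\S4.3]{A2}, an {\it abelian integral of the first kind} is a function on the universal covering $\tilde S$ of $S$ which is a finite sum of periods $\int_\sigma\omega$, with $\omega\in\Gamma\varOmega_A$ and $\sigma$ a horizontal family of cycles.

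\begin{thm}\label{int}
Assume that $r''_n(A/S)=g$, and let $\partial$ be a vector field for which this rank is reached. If $I,\partial I,\dots,\partial^nI$ are all abelian integrals of the first kind, then $I=0$.

If $A/S$ has $d$ moduli and Zariski-dense monodromy in $Sp_{2g}$, this applies with $n=\lceil g/d\rceil$. For given $g$ and $d$, no smaller $n$ works for all such families.
\end{thm}

\begin{proof}
We may make the reductions of \S\ref{mono}. Since $r''_n=g$, the constant pair of \S\ref{blocks} is zero. The Hodge subspace of $\Lambda_\C$ is then compatible with any decomposition into irreducible $G_\C$-modules. So we can write
$$(\sH,\varOmega_A)=\bigoplus_j(\sV_j,\sF_j)^{\oplus m_j},$$
where the monodromy representations $V_j$ of the $\sV_j$ are irreducible and pairwise non-isomorphic.

Taking periods defines a map
$$\bigoplus_j\Gamma\sV_j\otimes_\C V_j^*\to\sO(\tilde S)$$
which commutes with $\partial$. It is injective. Indeed, by analytic continuation its kernel is stable under the monodromy acting on the $V_j^*$, and by Burnside's theorem the monodromy spans $\prod_j\operatorname{End}V_j^*$. A non-zero kernel would thus contain $\omega\otimes V_j^*$ for some non-zero section $\omega$ of some $\sV_j$, which is absurd.

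The integrals of the first kind form the image of $\bigoplus_j\Gamma\sF_j\otimes V_j^*$. Expand $I$ in bases of the $V_j^*$. By injectivity, each coefficient $\omega$ satisfies $\nabla_\partial^a\omega\in\Gamma\varOmega_A$ for $0\leq a\leq n$. By \ref{formal}(2), $\omega(s)$ lies in $K_n(\gamma)$, where $\gamma$ is the jet of the integral curve of $\partial$ through $s$. This space is zero for general $s$, by the choice of $\partial$. Hence $I=0$.

In the symplectic case, \ref{symp} gives $r''_n=g$ for $n=\lceil g/d\rceil$. If $n$ is smaller, then $nd<g$. For $n=0$ there is nothing to prove. For $n\geq1$, take the family of \ref{sharp}(1) with $e=d$, and a non-zero period of a form $\omega_f$ with $f$ as in \eqref{forms}. Its derivatives of order at most $n$, along any vector field, are all of the first kind.
\end{proof}

\end{sloppypar}

\end{document}
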